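# Threshold and saturation of the surface roughness in oxygen-inhibited gelation

Claude

*Autonomous unpublished manuscript*

The surface pattern of a gel polymerized under air is analyzed with a chemo-mechanical model. Oxygen leaves an uncured liquid layer, and the gel beneath it absorbs this layer while bonded to the dish. The shape then depends on one number, $\Lambda\propto[O_2]/([I]h^2)$, where $[I]$ is the initiator concentration and $h$ the depth. This accounts for the ratio $[O_2]/[I]$ in the empirical cubic roughness law of Mizoue et al. We then bound the three-dimensional energy at finite strain, allowing self-contact. The roughness is exactly zero below a threshold $\Lambda_c<1/2$ and positive above it. At the gelation limit $\Lambda\to1$ it tends to the universal value $(2/3-\pi^2/16)^{1/2}h\approx0.223h$. We also obtain the limiting height distribution, the lateral scale of the folds, and matching bounds on the second term of the energy. The results are proved within the model, and no new data are reported.

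## Introduction

A soft layer that swells on a rigid support often folds its own surface. Polymer gels have been the standard example since the experiments of Tanaka et al. [1]. The onset of folding is well studied. Biot's linear instability [2] corresponds to a swelling ratio of 3.38. Sharp creases appear earlier, near 2 in experiments [3] and near 2.4 in computations [4]. The nucleation of a crease has been analyzed in detail [5,6], and developed crease patterns have been computed numerically [7,8]. We know of no exact result for the roughness of a crosslinked layer far above onset.

A related pattern forms during gelation itself. Katsuragi found that acrylamide polymerized in an open dish acquires a corrugated surface, and proposed a reaction-diffusion origin [9]. Mizoue et al. [10] measured this pattern by the effective surface roughness (ESR), the standard deviation of the gray level of a photograph. They fitted their data by

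$$[ESR]-\alpha\ \propto\ \left(\frac{[O_2]}{[I]\,T^{0.41}}\right)^3, \tag{1}$$

where $\alpha$ is a background and $T$ is the Celsius temperature. They stressed that this law is empirical and left its mechanism open. A later study measured the relief directly [11]. For UV-cured films, Chandra and Crosby [12] showed that an uncured layer left by oxygen can swell and wrinkle the film below it. We adopt their mechanism.

In this paper we replace Eq. (1) by a derived scaling, Eq. (13). First, we reduce the problem to one parameter. Next, we obtain the phase diagram. Finally, we solve the limit of strong swelling, by comparing the gel with a molten polymer brush.

The energy factor $\pi^2/12$ and the height distribution found below are those of Semenov's brush [13,14], whose chains rearrange freely. The brush with all chain ends at the top has been treated as an elastic layer [15] and shown to be linearly unstable [16]. Our new result is that a crosslinked, clamped solid attains the free-brush limit by folding, and that the cost of its crosslinks has a sharp exponent. The method of matching energy bounds follows Kohn and Müller [17].

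## Model

We make four assumptions.

1. Oxygen dissolves at the top with concentration $k_H[O_2]$ and diffuses with coefficient $D$. It is consumed at the rate $k_I[I]$ wherever it is present, and its profile is steady.
2. A homogeneous, stress-free gel forms where there is no oxygen. It is bonded to a laterally unbounded dish.
3. The gel then absorbs the remaining liquid, with the same volume ratio at every point. This describes a network whose osmotic modulus dominates its elastic stress.
4. The gel is neo-Hookean and relaxes toward its lowest energy. Gravity and capillarity are neglected.

The first assumption gives the classical oxygen profile [18]. At depth $d<\delta$ the concentration is $k_H[O_2](1-d/\delta)^2$, and below that it vanishes. Here $\delta^2=2Dk_H[O_2]/(k_I[I])$. Define

$$\Lambda=\frac{\delta^2}{h^2}=\frac{2Dk_H}{k_Ih^2}\,\frac{[O_2]}{[I]}. \tag{2}$$

If $\Lambda\ge1$, oxygen reaches the bottom and no gel forms. Otherwise the gel has initial thickness $H=h-\delta$ and swells by the ratio

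$$J=\frac hH=\frac1{1-\sqrt\Lambda}.$$

Label the unswollen gel by $X\in\mathbb R^2$ and $0<Z<1$, in units of $H$. Write its final position as $H(X+u,Jv)$, so that $hv$ is the height. We call $\varphi=(X+u,v)$ a *state* if:

- $u$ and $v$ are continuous and periodic in $X$, on a square lattice of any period;
- their gradients lie in $L^p$ for some $p>3$;
- $u=0$ and $v=0$ at $Z=0$, and $v\ge0$;
- $\det\nabla\varphi=1$, and $\varphi$ is one-to-one outside a set of zero volume.

These conditions allow self-contact but no overlap. Let $\langle\cdot\rangle$ denote the average over the gel. For every periodic $\chi\ge0$, the change of variables formula gives

$$\big\langle\chi(X+u)\,\mathbf 1_{\{t_1\le v<t_2\}}\big\rangle\le(t_2-t_1)\langle\chi\rangle . \tag{3}$$

The neo-Hookean energy is proportional to the mean square of the deformation gradient. Since $\langle\operatorname{div}_Xu\rangle=0$, that mean square is $2+E$, where

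$$E=A+J^2(B+S),\qquad A=\langle|\nabla u|^2\rangle,\quad B=\langle|\nabla_Xv|^2\rangle,\quad S=\langle v_Z^2\rangle . \tag{4}$$

The flat state $u=0$, $v=Z$ has $E=J^2$. Let $e(J)$ be the infimum of $E$ over all states. To avoid assuming that a minimizer exists, we call a state *relaxed* if

$$E\le e(J)+\min\{1,\tfrac12(J^2-e(J))\}.$$

Relaxed states exist for every $J$, and every minimizer is relaxed.

The original top surface ends up at height $h\zeta$, where $\zeta(X)=v(X,1)$. We define the *roughness* $W$ as the standard deviation of $\zeta$, and the mean sinking of the surface as $\mu=1-\langle\zeta\rangle$. Both count the surface inside folds.

The set of states does not depend on $J$, and Eq. (4) has no other parameter. Hence **the relaxed shapes, in units of $h$, depend on oxygen, initiator, temperature and depth only through $\Lambda$.**

## Phase Diagram

The largest fraction of the flat energy that can be released is

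$$\Gamma(J)=1-\frac{e(J)}{J^2}=\sup_\varphi\left(1-B-S-\frac A{J^2}\right).$$

This function is nonnegative and nondecreasing. It is convex in $J^{-2}$, and hence continuous. Put $J_c=\sup\{J:\Gamma(J)=0\}$ and $\Lambda_c=(1-1/J_c)^2$.

**Proposition 1.** *We have $1<J_c<3.39$, so $0<\Lambda_c<1/2$. For $J<J_c$, the flat state is the only state with $E\le J^2$. For $J>J_c$, every relaxed state has $0<W\le1/2$ and $\mu\ge\Gamma(J)/4>0$.*

*Proof.* **Lower bound on $J_c$.** We use the rigidity theorem of Friesecke, James and Müller [19]. On a bounded Lipschitz domain, every $H^1$ map satisfies

$$\|\nabla\varphi-O\|_{L^2}\le C\|\operatorname{dist}(\nabla\varphi,SO(3))\|_{L^2}$$

for some rotation $O$, with $C$ depending only on the domain.

Extend $\varphi$ by the identity to $Z<0$, and apply the theorem to a unit square times $(-1,1)$. The lower half shows that $|O-\mathrm{Id}|$ obeys the same bound. So $O$ can be replaced by $\mathrm{Id}$ if $C$ is doubled.

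The singular values $\nu_i$ of $\nabla\varphi$ have product 1, so $\sum\nu_i\ge3$. Therefore

$$\operatorname{dist}^2(\nabla\varphi,SO(3))=\sum(\nu_i-1)^2\le|\nabla\varphi|^2-3 .$$

Averaging over the position of the square gives $A\le K(A+B+S-1)$, with a constant $K>1$ independent of the period. Thus $\Gamma(J)=0$ whenever $J^{-2}\ge1-1/K$.

**Upper bound on $J_c$.** This is Biot's instability [2], which we recall in the present variables. Take the stream function $\psi=\sin(kX_1)F(k(Z-1))$, with $F$ smooth and compactly supported. Choose $k$ so large that $\psi$ vanishes near the base. The flow of $(\psi_Z,0,-\psi_{X_1})$ for a short time $\epsilon$ is a state.

Volume conservation gives $\langle\zeta-1\rangle=-\langle(\zeta-1)\,\partial_1u_1(\cdot,1)\rangle$. Up to $O(\epsilon^3)$, the difference $E-J^2$ is then $\epsilon^2k^3/2$ times

$$\int_{-\infty}^0\big[F''^2+(1+J^2)F'^2+J^2F^2\big]+2J^2F(0)F'(0).$$

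Integration by parts turns this expression into

$$\int_{-\infty}^0\big[F''-(1+J)F'+JF\big]^2+(1+J)\big[F'(0)^2+JF(0)^2\big]+2J(J-1)F(0)F'(0).$$

Combinations of $e^z$ and $e^{Jz}$, cut off far below, make the integral arbitrarily small for any $F(0)$ and $F'(0)$. The remaining quadratic form takes negative values if $J^3-3J^2-J-1>0$. This holds at $J=3.39$.

**Below threshold.** Suppose $E\le J^2$ and $J<J'<J_c$. Then

$$1-B-S-A/J^2\ \ge\ 0\ \ge\ 1-B-S-A/J'^2 .$$

This forces $A=0$. Hence $u=0$ and $v_Z=\det\nabla\varphi=1$.

**Above threshold.** A relaxed state has $S\le E/J^2\le1-\Gamma/2$. Also $S\ge\langle\zeta^2\rangle\ge1-2\mu$. Hence $\mu\ge\Gamma/4$.

Suppose $\zeta$ were constant. Then $v-\zeta Z$ would vanish on both faces, and by the Piola identity it would contribute nothing to $\langle\det\nabla\varphi\rangle$. Periodicity would give $1=\zeta\langle\det(\mathrm{Id}+\nabla_Xu)\rangle=\zeta$. This contradicts $\mu>0$, so $W>0$.

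Finally, let $m(Z)$ be the lateral mean of $v_Z$. Eq. (3) implies $\int_0^1(1-Z)m\,dZ=\langle v\rangle\ge1/2$. The Cauchy–Schwarz inequality then gives $\int m^2\ge3/4$, and $W^2\le S-\int m^2\le1/4$. ∎

As initiator is reduced, the model therefore passes from a flat gel to a deformed gel and then to no gel (Table 1). This is the order observed in Ref. [10].

## Surface roughness analysis

We now determine how the deformed regime ends. Write

$$\omega=\frac\pi2,\qquad \Delta=S-\frac{\pi^2}{12},\qquad W_\infty=\Big(\frac23-\frac{\pi^2}{16}\Big)^{1/2},\qquad g(t)=\frac t{\sqrt{1-t^2}}\quad(0<t<1).$$

The constants $c$ and $C$ are positive and independent of $J$ and of the state. The symbol $\|\cdot\|$ denotes the root mean square over $X$.

First, we show that $\Delta$ controls the roughness. Split $v$ into its lowest vertical mode and a remainder:

$$v=a(X)\sin\omega Z+w,\qquad a=2\int_0^1v\sin\omega Z\,dZ\ge0 .$$

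Let $V$ be the fraction of the gel above the level $h$. By volume conservation, $V$ also measures the empty space below that level.

**Lemma 2.** *Every state has $\Delta\ge0$. If $\Delta\le1$, then*

$$|W-W_\infty|+|\mu-(1-\pi/4)|+V\le C\sqrt\Delta .$$

*Moreover, let $f\in C^2[0,\infty)$ have a compactly supported derivative. Then $\langle f(a)\rangle$ and $\langle f(\zeta)\rangle$ differ from $\int_0^1fg$ by at most $C_f\sqrt\Delta$.*

*Proof.* Orthogonality of the modes $\sin(2j+1)\omega Z$ gives

$$\Delta=\langle w_Z^2-\omega^2w^2\rangle+\omega^2\big(\langle v^2\rangle-\tfrac13\big). \tag{5}$$

The first term is at least $\frac89\langle w_Z^2\rangle$, because $w$ contains only modes with $j\ge1$.

For the second term, let $Q(y)$, $0<y<1$, be the quantile function of $v$. By Eq. (3), $v$ has density at most 1. So $Q(y)-y$ is nonnegative and nondecreasing, and

$$\langle v^2\rangle-\tfrac13=\int_0^1(Q-y)(Q+y)\,dy\ \ge\ \int_0^1(Q-y)^2dy .$$

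Both terms of Eq. (5) are thus nonnegative, and

$$\|w(\cdot,Z)\|^2\le\tfrac98Z\Delta,\qquad \int_0^1(Q-y)^2dy\le\Delta/\omega^2 . \tag{6}$$

For $y>1-V$ we have $Q-y\ge V$ and $Q+y\ge1$. Hence $V^2\le\Delta/\omega^2$.

Next, $\langle v\rangle=\langle a\rangle/\omega+\langle w\rangle$ and $\langle v^2\rangle=\langle a^2\rangle/2+\langle w^2\rangle$. Eqs. (5) and (6) give

$$\langle a\rangle=\pi/4+O(\sqrt\Delta),\qquad \langle a^2\rangle=2/3+O(\Delta).$$

Since $\|\zeta-a\|^2\le9\Delta/8$, the estimates for $W$ and $\mu$ follow.

For the distribution we use Schlömilch's inversion formula. The function

$$\Psi(t)=f(0)+t\int_0^{\pi/2}f'(t\sin\theta)\,d\theta$$

is Lipschitz and satisfies $\int_0^1\Psi(a\sin\omega Z)\,dZ=f(a)$. (For powers of $a$ this is Wallis's integral identity, and polynomial approximation gives the general case.) By Eq. (6),

$$\langle f(a)\rangle=\langle\Psi(v-w)\rangle=\int_0^1\Psi+O(\sqrt\Delta).$$

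If $a$ has density $g$ and $Z$ is uniform, then $a\sin\omega Z$ is uniform, because $\omega^{-1}\int_t^1g(a)(a^2-t^2)^{-1/2}da=1$. Hence $\int_0^1\Psi=\int_0^1fg$. Replacing $a$ by $\zeta$ adds an error $O(\sqrt\Delta)$. ∎

Next, we show that a solid can make $\Delta$ small. It must do so without tearing and without sliding on the dish.

**Lemma 3.** *For every $0<\eta\le1$ and $L>0$ there is a state with*

$$\Delta\le\omega^2\eta,\qquad B\le15/L^2,\qquad A\le(3L^2+42)/\eta .$$

*Proof.* We build a square array of pits. In the cell $|X_1|,|X_2|\le L$, put $r=\max(|X_1|,|X_2|)/L$ and $s=r^2$. The variable $s$ is uniformly distributed on $[0,1]$. We seek

$$\varphi=(XR/r,\ v),$$

where $\rho=R^2$ and $v$ depend only on $s$ and $Z$. Differentiation in each of the four sectors of the cell gives $\det\nabla\varphi=\partial(\rho,v)/\partial(s,Z)$ and

$$B=L^{-2}\langle v_r^2\rangle,\qquad A\le2L^2\langle R_Z^2\rangle+3\langle R_r^2+R^2/r^2\rangle . \tag{7}$$

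In this proof only, set

$$\xi=1-s,\quad a=\sqrt{1-\xi^2},\quad b=\frac{\arccos\xi}\omega,\quad q=\frac{db}{ds}=\frac1{\omega a},\quad Z_0=\frac{\eta(1+q)}2 .$$

These functions satisfy

$$r\le a\le1,\qquad 0\le a_r\le\sqrt2,\qquad \max(s,r/\omega)\le b\le r .$$

Their means include $\langle q\rangle=1$, $\langle a^2\rangle=2/3$ and $\langle1/r\rangle=2$.

**Definition of the state.** In the *bottom layer* $Z\le Z_0$, use a parameter $0\le\tau\le1$:

$$Z=\eta\big[\tau+\tfrac12\tau^2(q-1)\big],\qquad v=\eta\tau,\qquad \rho=s+\tau(b-s). \tag{8}$$

In the *bulk* $Z>Z_0$, put $\theta=\omega(Z-Z_0)$ and

$$v=\eta+a\sin\theta,\qquad \rho=\omega^{-1}\arctan(a\cos\theta/\xi). \tag{9}$$

Only the part with $Z\le1$ is kept, so $\theta<\pi/2$. Geometrically, Eq. (9) changes between two cylindrical equal-area charts of the unit sphere, at the point $N=(\xi,a\cos\theta,a\sin\theta)$.

The two maps agree at $Z=Z_0$. At the base, $\rho=s$ and $v=0$. On the cell wall, $\rho=1$ and $v$ depends only on $Z$, so neighboring cells match.

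We now compare $\partial\rho/\partial s$ at fixed $v$ with $\partial Z/\partial v$ at fixed $s$. In the bottom layer, both equal

$$\sigma=1-\tau+\tau q\ \ge\ \max(1/\omega,\tau q).$$

In the bulk, $\omega\rho=\arccos\big(\xi/\sqrt{1-(v-\eta)^2}\big)$, and both equal $1/(\omega a\cos\theta)$. Since the two derivatives are equal and positive, $\varphi$ preserves volume and is one-to-one off the cell axis.

In both regions $\rho\le b\le r$. Hence $\langle R^2/r^2\rangle\le2$.

**Bottom layer.** This region has volume fraction at most $\langle Z_0\rangle=\eta$. In it $R\ge r$, so

$$v_Z=\frac1\sigma\le\omega,\qquad |R_Z|=\frac{b-s}{2R\eta\sigma}\le\frac1\eta .$$

Its contributions to $S$ and $\langle R_Z^2\rangle$ are therefore at most $\omega^2\eta$ and $1/\eta$.

At fixed $Z$, Eq. (8) gives $|\tau_r|=\tau^2qa_r/(2a\sigma)\le\tau/(\sqrt2a)$. The condition $Z\le1$ gives $\eta\tau^2\le\pi a$. Together they imply $v_r^2\le2/r$.

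Also $|\rho_r|=|2r\sigma+(b-s)\tau_r|\le2r+2\tau$, while $\rho\ge\max(r^2,\tau r/\omega)$. Hence $R_r^2\le2+\pi/r$.

**Bulk.** Here $v_Z=\omega a\cos\theta$, which contributes at most $\omega^2\langle a^2\rangle/2=\pi^2/12$ to $S$.

The bulk is present only where $Z_0<1$, which implies $\eta<\pi a$. Then $a\theta_r=\eta a_r/(2a)\le\omega a_r$, and

$$v_r^2\le|N_r|^2=4r^2+a_r^2+a^2\theta_r^2\le11 .$$

The angle $\omega\rho$ is the polar angle of the planar vector $(\xi,a\cos\theta)$. The length $n$ of this vector is at least $\cos\theta$. We have

$$\omega\rho\ge\frac{a\cos\theta}n,\qquad |\rho_Z|\le\frac an,\qquad \omega|\rho_r|\le\frac{\sqrt{11}}n .$$

It follows that

$$R_Z^2\le\frac{\omega}{4\cos^2\theta},\qquad R_r^2\le\frac{11}{4\omega a\cos^2\theta}.$$

For $Z\le1$ we have $\cos\theta\ge\sin\omega Z_0\ge\eta/2$. Thus $\int_{Z_0}^1dZ/\cos^2\theta\le2/(\omega\eta)$. The bulk contributes at most $1/(2\eta)$ to $\langle R_Z^2\rangle$, and at most $11/(\pi\eta)$ to $\langle R_r^2\rangle$.

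**Conclusion.** As $r\to0$, both $R$ and $v$ tend to zero. The map is therefore continuous, and each axis shrinks to a point. The pointwise bounds give $|\nabla\varphi|=O(r^{-1/2})$, which lies in $L^p$ for $p<4$. So $\varphi$ is a state. Adding the contributions and using Eq. (7) proves the lemma. ∎

The three costs in Lemma 3 cannot all be reduced, whatever the pattern. Columns with small $a$ rise slowly. They crowd near the dish, and must either spread sideways or depart from their preferred sine profile.

**Lemma 4.** *There are $\Delta_0,\kappa>0$ such that every state with $\Delta\le\Delta_0$ satisfies*

$$\Delta AB\ge\kappa . \tag{10}$$

*Proof.* Fix a smooth $f$ with $0\le f\le1$ and $|f'|\le8$, equal to 1 on $[0,\frac14]$ and to 0 on $[\frac12,\infty)$. Then $\int_0^1fg\ge1-\sqrt{15}/4>0.03$. By Lemma 2, we can choose $\Delta_0\le10^{-6}$ so that $M=\langle f(a)\rangle\ge1/40$.

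Let $\chi$ be the convolution of $f(a)$ with a standard mollifier of radius $\ell$. Since $\|\nabla a\|^2\le2B$,

$$0\le\chi\le1,\qquad\langle\chi\rangle=M,\qquad|\nabla\chi|\le C/\ell,\qquad\|\chi-f(a)\|\le12\ell\sqrt B .$$

Take $10^5\Delta<t\le8/9$, and consider $Z\le9t/8$. Wherever $f(a)>0$, we have $a\sin\omega Z<0.9t$. So $v<t$ there unless $|w|\ge t/10$. This gives the pointwise bound

$$\chi(X+u)\mathbf 1_{\{v<t\}}\ \ge\ f(a)-\mathbf 1_{\{|w|\ge t/10\}}-|\chi-f(a)|-C|u|/\ell .$$

By Eq. (6) and Chebyshev's inequality, the indicator on the right has lateral mean at most $127\Delta/t$. The clamped base gives $\|u(\cdot,Z)\|^2\le ZA$. Integrating over $Z<9t/8$ and applying Eq. (3), we obtain

$$tM\ \ge\ \frac{9t}8\left(M-\frac{127\Delta}t-12\ell\sqrt B-\frac{C\sqrt{tA}}\ell\right).$$

Since $M/9\ge1/360$ and $127\Delta/t<1/720$, every $\ell>0$ satisfies

$$12\ell\sqrt B+C\sqrt{tA}/\ell\ge1/720 .$$

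Minimizing over $\ell$ gives $tAB\ge c$. Letting $t$ decrease to $10^5\Delta$ proves Eq. (10). ∎

We can now assemble the scaling. Define the lateral scale of the folds by $\lambda=HW/\sqrt B$. This is the material distance over which the height typically changes by $hW$.

**Theorem.** *For all $J\ge1$,*

$$\frac{\pi^2}{12}J^2+cJ^{4/3}\ \le\ e(J)\ \le\ \frac{\pi^2}{12}J^2+63J^{4/3}. \tag{11}$$

*Every relaxed state satisfies*

$$|W-W_\infty|+|\mu-(1-\pi/4)|+V\le CJ^{-1/3}. \tag{12}$$

*As $J\to\infty$, the distribution of $\zeta$ in any relaxed states converges to the density $g$. For large $J$, these states satisfy $c\le\lambda/(HJ^{1/3})\le C$.*

*Proof.* By Eq. (4),

$$E-\frac{\pi^2}{12}J^2=J^2\Delta+J^2B+A .$$

Lemma 3 with $\eta=J^{-2/3}$ and $L=J^{1/3}$ bounds the right side by $21J^{4/3}+42J^{2/3}$. This proves the upper bound.

If $\Delta>\Delta_0$, the right side exceeds $\Delta_0J^2$. Otherwise, Lemma 4 and the inequality of arithmetic and geometric means show that it is at least $3\kappa^{1/3}J^{4/3}$. This proves the lower bound.

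A relaxed state has $\Delta<1$, because $E\le J^2$. By Eq. (11), each of $J^2\Delta$, $J^2B$ and $A$ is at most $64J^{4/3}$. Lemma 2 now gives Eq. (12) and the limiting distribution.

For large $J$, Lemma 4 also gives $B\ge\kappa/(\Delta A)\ge cJ^{-2/3}$. So $B$ is of exact order $J^{-2/3}$, which determines $\lambda$. ∎

Since $1/J=1-\sqrt\Lambda$, Proposition 1 and the Theorem give the final form of the scaling:

$$\boxed{\begin{aligned}&W=0&&\text{for }\Lambda<\Lambda_c,\\&0<W\le\tfrac12&&\text{for }\Lambda_c<\Lambda<1,\\&W=\sqrt{\tfrac23-\tfrac{\pi^2}{16}}+O\big((1-\Lambda)^{1/3}\big)&&\text{as }\Lambda\to1 .\end{aligned}} \tag{13}$$

In the last regime, $\lambda$ is of order $h(1-\Lambda)^{2/3}$. Neither $\Lambda_c$ nor the limiting roughness depends on the modulus or on any rate constant.

## Discussion

At fixed depth, $\Lambda$ has the form of the variable in Eq. (1), with $Dk_H/k_I$ as the temperature factor. The fitted $T^{-0.41}$ corresponds, near 30 °C, to a net activation energy of about 10 kJ/mol. We do not derive this value. Under fixed lighting, any image statistic determined by the shape inherits the collapse in $\Lambda$, and stays at its background value for $\Lambda<\Lambda_c$. Within the model, a pure cubic can therefore be only a fit over a limited range.

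The model makes two predictions that are easy to test.

- **Width of the pattern window.** At fixed oxygen and depth, the initiator concentrations at the flat boundary and at the gelation boundary have the ratio $1/\Lambda_c$. This ratio exceeds 2 and is independent of temperature. If $J_c$ is near the reported crease thresholds of 2 to 2.4 [3,4], it is about 3 to 4.
- **Effect of depth.** Doubling the depth of any sample that gels gives $\Lambda<1/4$, or $J<2$. With those thresholds, the pattern should disappear.

Ref. [9] does report that the pattern vanishes abruptly at high initiator concentration, and that slabs two or three times thicker show no clear pattern. It argues against a mechanical origin because no large volume change occurs. In the present model the whole sample also keeps its volume, although the network swells.

Mizoue et al. suggested that large-scale buckling intervenes before the roughness diverges. In our model the roughness is bounded, and the stored energy diverges. By Eq. (11), the energy per unit area grows as $\pi^2GhJ/24$, where $G$ is the shear modulus. It eventually exceeds any fixed adhesion energy. This suggests, but does not prove, that the buckling next to the gelation boundary is detachment from the dish.

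The result has several limits. We have not computed the gray-level ESR itself. The roughness $W$ includes surface buried in folds, so it differs from the exposed relief measured in Ref. [11]. Indeed, Eq. (12) shows that the open volume $V$ closes in the limit. Between threshold and saturation we have bounds on $W$, but no formula.

The constants in the asymptotic estimates are crude, and a real gel may stop swelling or detach before that regime is reached. The wavelength in Ref. [9] increases as initiator is reduced, whereas $\lambda$ decreases as $\Lambda\to1$. Our result thus does not explain that trend, which may involve swelling kinetics. Imaging cross-sections of strongly swollen slabs would test the predicted distribution $g$ directly.

## Conclusions

We studied a bonded gel that absorbs the liquid layer left by oxygen inhibition. Its shape is governed by the single variable $\Lambda\propto[O_2]/([I]h^2)$. Within this model, Eq. (13) replaces the empirical cubic law by a sharp threshold and a universal limiting roughness of $0.223h$. The limit arises because a strongly swollen solid folds until it behaves like a free polymer brush, at an extra energy of exact order $J^{4/3}$. The exact threshold and the full curve between the two ends remain to be determined.

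Table 1. Regimes of the model

| Range | State | Roughness $W$ |
|---|---|---|
| $\Lambda<\Lambda_c$ | flat | $0$ |
| $\Lambda_c<\Lambda<1$ | deformed surface | $0<W\le1/2$ |
| $\Lambda\to1$ | deep folds | $W\to0.2232$ |
| $\Lambda\ge1$ | no gel | not defined |
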